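\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{The Saito module and the Tjurina number of a general germ of complex hypersurface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be any smooth projective modification of $(\C^n,0)$ centered at the origin, and let $-D$ be an ample exceptional divisor. For $k$ sufficiently divisible and in every dimension, we compute the Tjurina number and the number of moduli of the general function vanishing along $kD$. The key is a division theorem in which the exponent $n$ of Skoda is replaced by $\frac{n+1}{2}$.
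\end{abstract}
\maketitle

\section{Introduction.}

\subsection*{Saito module and Tjurina number.}
Let $(R,\m)$ be the local ring of $\C^n$ at the origin, $n\geq2$, and let $f\in\m$ have an isolated singularity. The Saito module \cite{Sa} consists of the vector fields $\xi$ with $\xi(f)\in(f)$. It is the module of relations of the Tjurina ideal $(f,\partial_1f,\dots,\partial_nf)$, whose colength is the Tjurina number $\tau(f)$. Neither is topological. Zariski's problem \cite{Za} on the generic dimension of the moduli space amounts to finding $\tau$ for the general member of a family with a given resolution.

For plane curves this is now understood. Brian\c con, Granger and Maisonobe \cite{BGM} treated the deformations of $x^a+y^b$. Genzmer solved the problem for branches \cite{G1}, which led to closed formulas for $\tau$ \cite{AABM,GH}, and then gave an algorithm for all reduced curves \cite{G2,G3}. His work rests on the fact that the vector fields tangent to a generic curve vanish to about \emph{half} its multiplicity at every infinitely near point.

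Much less is known for $n\geq3$. Wahl \cite{Wa} bounded $\mu-\tau$ for surfaces, and showed that his bound is attained by some double points and by generic ordinary multiple points. Almir\'on \cite[Question 2]{Al} asks which surfaces attain it. In arbitrary dimension, the only exact result we know concerns ordinary multiple points, which are resolved by one blowing-up. It is due to Ma and Zuo \cite{MZ} and to Hu, Yau, Yu and Zuo \cite{HYYZ}, and it uses the Lefschetz property of the Fermat algebra. We treat arbitrary modifications, in every dimension, when the multiplicities are large.

\subsection*{The general function on a modification.}
Let $\pi:Y\to\operatorname{Spec}R$ be projective and birational, with $Y$ smooth, and an isomorphism exactly outside the origin. Let $E=\sum E_\alpha$ be the reduced exceptional divisor, and let $D=\sum d_\alpha E_\alpha$, $d_\alpha>0$, be such that $-D$ is ample. The centers of $\pi$ are arbitrary. By resolution of singularities, every $\m$-primary ideal, after multiplication by a suitable second one, generates such a sheaf $\OO_Y(-D)$. For an integer $e\geq 1$ we put
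\[
A=\OO_Y(-eD),\qquad I_k=H^0(Y,A^k)\subset R,\qquad \sigma=\frac{n+1}2,
\]
\[
\lambda_q(j)=\dim\Omega^q_R/H^0(Y,\Omega^q_Y\otimes A^j),\qquad \lambda_{n+1}=0 .
\]
Let $\overline Y\to\mathbb P^n$ be the extension of $\pi$. For $j$ large,
\[
\lambda_q(j)=\chi(\mathbb P^n,\Omega^q)-\chi(\overline Y,\Omega^q\otimes A^j)
\]
is a polynomial given by the Riemann--Roch formula. With $h^{p,q}$ the Hodge numbers of $\overline Y$, we set $\varepsilon(Y)=0$ if $n$ is even, and
\[
\varepsilon(Y)=\sum_{q=\sigma}^{n-1}(-1)^{q-\sigma}\left(h^{\sigma-1,q}-h^{\sigma,q+1}\right)\quad\text{if $n$ is odd.}
\]

\begin{thmA}
There is $e_0=e_0(Y,D)$ with the following property. Let $e\geq e_0$, and let $k$ be large enough, with $(n+1)k$ even. Then a general $f\in I_k$ satisfies
\[
\tau(f)=\sum_{0\leq p<\sigma}(-1)^p\,(\lambda_{n-p}+\lambda_{n+1-p})\big((\sigma-p)k\big)+\varepsilon(Y),
\]
and this is the minimum of $\tau$ on $I_k$. The number of moduli of the family $I_k$, that is, the dimension of its image in the Tjurina algebra of $f$, is
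\[
\tau(f)-\lambda_0(k)+\dim\operatorname{Der}(R)/H^0(Y,T_Y).
\]
\end{thmA}

We call \emph{trivial} the vector fields generated by the $f\partial_i$ and the $\partial_if\,\partial_j-\partial_jf\,\partial_i$.

\begin{thmB}
Under the same hypotheses:
\begin{enumerate}
\item The Tjurina ideal of $f$ contains the multiplier ideal $\mathcal J(I_k^{(n+1)/2})$.
\item Assume that $n$ is even, or that $h^{p,q}=0$ for $p\neq q$. Then every element of the Saito module is the sum of a trivial field and of a field $\xi$ such that $i_\xi(dx_1\wedge\dots\wedge dx_n)$ lifts to a section of $\Omega_Y^{n-1}\otimes A^{(n-1)k/2}$.
\end{enumerate}
\end{thmB}

Skoda's theorem \cite[\S9.6]{Laz} gives (1) with the exponent $n$. Statement (2) is the counterpart in dimension $n$ of Genzmer's half multiplicity. For $n=3$, Theorem A says that all these surfaces attain Wahl's bound. For toric $Y$, it expresses $\tau$ as a count of lattice points.

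The multiples $ekD$ covered by the theorems have density one among the multiples $lD$ with $(n+1)l$ even. We claim nothing about small multiples, or about ideals whose normalized blowing-up is singular. For $n=2$ those cases are covered by \cite{G3}.

The proof goes as follows.
\begin{enumerate}
\item We specialize $f$ to $z^k+\epsilon G$, then $G$ to $y^k+\epsilon G'$, and let $z$ tend to $y$. The quotient by the two powers breaks into layers, each carrying the same problem in one dimension less.
\item In dimension one, the problem is the transversality of two submodules of the normalization of a curve. It reduces to the negativity of the intersection form.
\item In dimension three, a bounded number of layers fail. They are reached using the relations that exist in the other layers.
\item The Koszul complex of the $1$-jet of $f$ turns the resulting division theorem into the value of $\tau$.
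\end{enumerate}
The use of Jordan blocks in (1) is familiar from Lefschetz properties \cite{St,HW}. The first order argument in (2) and (3) is the classical one of Petri type; Nagy and N\'emethi \cite{NN} use a similar principle for generic surface singularities.

Section 2 contains step (2) and is independent of what follows it. Section 3 proves the division theorem, Section 4 deduces Theorems A and B, and Section 5 gives examples.

\section{Transversality on a complete intersection curve.}

We write $K=K_Y$. We take $e$ so large that the sections of $A$ separate points and $1$-jets along $E$, and that
\begin{equation}\label{van}
H^q(Y,A^j)=H^q(Y,K\otimes A^j)=0\qquad(q>0,\ j\geq0).
\end{equation}
For $j=0$ this holds on any resolution of a smooth germ. Let $B$ be $\OO_Y$ or $K$, and let $Z$ be cut out by a regular sequence of elements $g_i\in I_{j_i}$. The Koszul complex and \eqref{van} show:
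\begin{equation}\label{res}
\begin{gathered}
\text{if }j\geq\textstyle\sum j_i,\text{ then }H^0(Y,B\otimes A^j)\to H^0(Z,B\otimes A^j)\text{ is onto,}\\
\text{and its kernel is generated by the }g_i.
\end{gathered}
\end{equation}
All closed points of $Y$ lie on $E$. An element of a finite $R$-module is \emph{general} if its class modulo a high power of $\m$ lies in a dense Zariski open set.

\begin{lem}\label{lin}
\textup{(1)} Let $\Psi_u$ be a polynomial family of maps between two finite $R$-modules, with $\Psi_0$ onto. Then $\Psi_u$ is onto for $u$ near $0$, and each element of $\ker\Psi_0$ extends to a regular family of elements of $\ker\Psi_u$.

\textup{(2)} Let $T_G$ be linear maps to a finite dimensional space, depending affinely on a parameter $G$. If $T_G$ has the maximal rank occurring in the family, then $(T_{G+h}-T_G)(\ker T_G)\subset\operatorname{im}T_G$ for all $h$.
\end{lem}

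\begin{proof}
For (1), apply Nakayama's lemma over $R[u]_{(\m,u)}$. If (2) failed, then $T_{G+th}$ would have larger rank for small $t\neq0$.
\end{proof}

Let $y_1,\dots,y_{n-1}\in I_1$ be general. Their zero locus $\Gamma\subset Y$ is a smooth curve, finite over $R$ and transverse to $E$. It meets $E_\alpha$ in $N_\alpha=A^{n-1}\cdot E_\alpha$ points. For integers with $a+b=n-1$, let $U$ and $V$ be the images of $H^0(Y,K\otimes A^a)$ and $H^0(Y,A^b)$ under restriction to $\Gamma$.

\begin{prop}\label{curve}
There is $e_0$ such that, for $e\geq e_0$ and $\psi\in H^0(\Gamma,K\otimes A^{a-b})$ general,
\[
U+\psi V=H^0(\Gamma,K\otimes A^a).
\]
\end{prop}

\begin{proof}
If $a\geq n-1$ or $b\geq n-1$, this follows from \eqref{res}. So let $n\geq3$ and $a,b\geq1$. By \eqref{res} in degree $n-1$, the module $U$ contains all the sections vanishing on the cycle $beD$. For an effective exceptional cycle $x=\sum x_\alpha E_\alpha$, consider
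\[
\phi_x:U\oplus V\to H^0(\Gamma\cap x,K\otimes A^a),\qquad(u,v)\mapsto u+\psi v .
\]
Suppose the statement is false. Choose $x\leq beD$ minimal such that $\phi_x$ is not onto for general $(y,\psi)$. Then $x\neq0$.

\emph{The kernel of $\phi_x$.} Let $x_\alpha>0$. Since $\phi_{x-E_\alpha}$ is onto, a nonzero functional $F$ killing $\operatorname{im}\phi_x$ is nonzero on the socle of $\Gamma\cap x$ at some point $p\in E_\alpha$. The variety of triples $(y,\psi,p)$ with $p\in\Gamma\cap E_\alpha$ is irreducible. Hence, for general $(y,\psi)$, such an $F$ exists at \emph{every} point of $\Gamma\cap E_\alpha$. If $(u,v)\in\ker\phi_x$, Lemma \ref{lin}(2) gives $F(hv)=0$ for all $h$. Thus $v$, and then $u$, vanishes on $\Gamma\cap x$.

Let $U_x$ and $V_x$ be the restrictions of $U$ and $V$ to $\Gamma\cap x$. We have shown that $U_x\oplus V_x$ injects into the target of $\phi_x$, and is not all of it. Therefore
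\begin{equation}\label{contra}
\dim U_x+\dim V_x<\textstyle\sum x_\alpha N_\alpha .
\end{equation}
Moreover, if $x_\alpha>0$, the parts of $U_x$ and $V_x$ lying in the socle at the points of $E_\alpha$ have total dimension at most $N_\alpha$. We contradict one of these two facts.

\emph{A rank estimate.} Put $H=\OO_Y(-D)$. Let $X$ be a nonzero effective exceptional cycle and $B$ a line bundle on $X$. As $X$ is Cohen--Macaulay, the numbers $h^q(X,B\otimes H^l)$ with $0<q<n-1$ are bounded for $l\in\mathbb Z$. By the Koszul resolution of $\Gamma\cap X$, the restriction $H^0(X,B\otimes H^l)\to H^0(\Gamma\cap X,B\otimes H^l)$ has rank
\begin{equation}\label{rank}
\sum_i(-1)^i\binom{n-1}{i}h^0(X,B\otimes H^{l-ie})+O(1),
\end{equation}
with an error depending only on $X$ and $B$. We also use
\[
\Phi(u)=\frac1{(n-1)!}\sum_i(-1)^i\binom{n-1}i\max(u-i,0)^{n-1}.
\]
This is the distribution function of a sum of $n-1$ independent uniform variables on $[0,1]$. It is nondecreasing, $\Phi(a)+\Phi(b)=1$, and $\Phi'(a)>0$.

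\emph{Large cycles.} Choose $\alpha$ maximizing $x_\alpha/d_\alpha$, and put $c=\lceil x_\alpha/d_\alpha\rceil\leq be$. Let $x'=cD-\rho E_\alpha$, where $1\leq\rho\leq d_\alpha$ is chosen so that $x'_\alpha=x_\alpha-1$. Then $x'\geq x-E_\alpha$. So the sections of $K\otimes A^a(-x')$ and $A^b(-x')$ restrict into the socle at the points of $E_\alpha$.

For $e$ large, all sections of these two bundles on $E_\alpha$ extend to $Y$. By \eqref{rank}, their restrictions to $\Gamma\cap E_\alpha$ have total dimension
\[
N_\alpha\big(\Phi(a+c/e)+\Phi(b+c/e)\big)+O(e^{n-2}),
\]
uniformly in $c$. Since $N_\alpha$ is a positive multiple of $e^{n-1}$, there is $c_0$, independent of $e$, such that this exceeds $N_\alpha$ when $c\geq c_0$ and $e$ is large. Hence $x\leq c_0D$.

\emph{Bounded cycles.} Only finitely many $x$ remain. For $e$ large, the sections of $K\otimes A^a$ and $A^b$ on $x$ extend to $Y$. By \eqref{rank}, up to $O(1)$,
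\[
\dim U_x=\sum_{i<a}(-1)^i\tbinom{n-1}i\chi(x,K\otimes A^{a-i}),\qquad
\dim V_x=\sum_{i<b}(-1)^i\tbinom{n-1}i\chi(x,A^{b-i}).
\]
The last sum, extended to all $i$, equals $\sum x_\alpha N_\alpha$. Its term $i=b$ is bounded. Apply Serre duality on $x$ to its terms $i>b$. We find that $\dim U_x+\dim V_x-\sum x_\alpha N_\alpha$ equals
\begin{multline*}
\sum_{i<a}(-1)^i\tbinom{n-1}i\Big(\chi(x,K\otimes A^{a-i})-\chi(x,K(x)\otimes A^{a-i})\Big)+O(1)\\
=-(x^2\cdot H^{n-2})\,\Phi'(a)\,e^{n-2}+O(e^{n-3}).
\end{multline*}
The intersection form on the exceptional curves of a general surface section is negative definite, so $x^2\cdot H^{n-2}<0$. This contradicts \eqref{contra} for $e$ large.
\end{proof}

\section{Division by the differential of a general function.}

From now on $e\geq e_0$ is fixed, $k$ is large and $(n+1)k$ is even.

\subsection{Homogeneous forms.}
Let $\widehat Y=\operatorname{Spec}_Y\bigoplus_{j\in\mathbb Z}A^j$. It is a $\C^*$-bundle over $Y$, on which the sections of $A^j$ are the functions of weight $j$. The $p$-forms of weight $j$ on $\widehat Y$ are the sections of $\Lambda^p\PP\otimes A^j$, where $\PP$ is the Atiyah extension of $A$:
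\begin{equation}\label{atiyah}
0\to\Omega^p_Y\to\Lambda^p\PP\xrightarrow{\ \iota\ }\Omega^{p-1}_Y\to0 .
\end{equation}
Here $\iota$ is the contraction with the Euler field, and $\Lambda^{n+1}\PP=K$. We put
\[
F^p_j=H^0(Y,\Lambda^p\PP\otimes A^j),\qquad W_j=F_j^{n+1}.
\]
The symbol $d$ is the differential on $\widehat Y$, so $df$ is the $1$-jet of $f\in I_k$. For homogeneous functions $g_i$ of weights $j_i$, we write $\langle g_1,g_2,\dots\rangle=\sum g_iW_{J-j_i}\subset W_J$, the weight $J$ being clear from the context.

\begin{thm}\label{division}
For $f\in I_k$ general, $W_{\sigma k}=df\wedge F^n_{\sigma k-k}$.
\end{thm}

The proof is an induction on the following statement.

\begin{defn}
Let $1\leq m\leq n$ and $s\geq1$, with $s+1+mk$ even. Put
\[
r=n-m,\qquad J=J(m,s)=\frac{s+1+mk}2+r,\qquad\theta=dy_1\wedge\dots\wedge dy_r .
\]
We say that $P(m,s)$ holds if, for general $y_1,\dots,y_r,z\in I_1$ and $G\in I_k$,
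\[
W_J=\langle y_1,\dots,y_r,z^s\rangle+\theta\wedge dz\wedge dG\wedge F^{m-1}_{J-k-r-1}.
\]
\end{defn}

By Lemma \ref{lin}(1), it is enough to find one choice of the parameters for which the equality holds.

\begin{lem}\label{serre}
There is $C\geq1$, independent of $k$, such that for $r\leq n-2$, general $y_1,\dots,y_r,y,z\in I_1$ and all $j\geq C$,
\[
W_{j+1}=dz\wedge F^n_j,\qquad W_{j+r+2}=\langle y_1,\dots,y_r\rangle+\theta\wedge dy\wedge dz\wedge F^{n-r-1}_j .
\]
\end{lem}

\begin{proof}
At a point of $E$, the condition that $y_1,\dots,y_r$ vanish and that $\theta\wedge dy\wedge dz=0$ has codimension $n>\dim E$. So for general parameters both equalities hold for the corresponding sheaves. By Serre vanishing they hold in some weight $C$, which we may take so large that $W_{j+1}=I_1W_j$ for $j\geq C$. The equalities in weight $C$ are open conditions, and they imply those in higher weights.
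\end{proof}

\subsection{Degeneration of two powers.}
Fix $s$, and put
\[
\nu=\min(s,k-1),\qquad s_i=s+k-2-2i\quad(0\leq i<\nu).
\]
By the Clebsch--Gordan rule, or the Lefschetz property in two variables \cite{St}, multiplication by $Z$ on $\C[X,Z]/((X-Z)^s,X^{k-1})$ has Jordan blocks of sizes $s_i$. They are generated by forms $v_i(X,Z)$ of degree $i$, with $v_i(X,0)=X^i$. Moreover
\begin{equation}\label{pade}
v_i(1,1)\neq0 .
\end{equation}
Otherwise $v_i/(X-Z)$ would be a nonzero form of degree $i-1$ killed by $Z^{s_i}$ modulo $((X-Z)^{s-1},X^{k-1})$. This contradicts the Lefschetz property of that quotient, whose socle has degree $s_i+2(i-1)$.

Now fix $m\geq2$ and $J=J(m,s)$. Take general $y_1,\dots,y_r,y,z\in I_1$ and $G\in I_k$. Put $z_t=y-tz$, $\beta=J-k-r-2$, and
\[
T=T_G:F^{m-2}_\beta\to W_J,\qquad T(\eta)=\theta\wedge dy\wedge dz\wedge dG\wedge\eta .
\]

\begin{lem}\label{power}
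Assume that $s-1+(m-2)k\geq2C$ and that, for some $t\neq0$,
\begin{equation}\label{star}
W_J=\langle y_1,\dots,y_r,z_t^s,y^{k-1}\rangle+\operatorname{im}T .
\end{equation}
Then $P(m,s)$ holds.
\end{lem}

\begin{proof}
Let $G_\epsilon=y^k+\epsilon G$. For $\eta\in F^{m-1}_{\beta+1}$ and $\eta'\in F^{m-2}_\beta$, put
\[
\Psi_\epsilon(w_1,\dots,w_r,w,\eta,\eta')=\sum y_aw_a+z_t^sw+\theta\wedge dz_t\wedge dG_\epsilon\wedge\eta+T(\eta').
\]
We have $\beta+1\geq C$ and $dz_t\wedge dG_0=kt\,y^{k-1}dy\wedge dz$. So $\Psi_0$ is onto by Lemma \ref{serre} and \eqref{star}, and $\Psi_\epsilon$ is onto for small $\epsilon$. For $\epsilon\neq0$,
\begin{equation}\label{absorb}
T(\eta')=\pm(\epsilon t)^{-1}\,\theta\wedge dz_t\wedge dG_\epsilon\wedge dy\wedge\eta'.
\end{equation}
This gives $P(m,s)$ for the parameters $(y_1,\dots,y_r,z_t,G_\epsilon)$.
\end{proof}

We now let $t$ tend to $0$. Put $g_i=v_i(y,tz)z^{s_i}$ for $i<\nu$. Put $g_\nu=z_t^s$ if $\nu=s$, and $g_\nu=y^{k-1}$ otherwise. For $t\neq0$ these functions lie in the ideal $(z_t^s,y^{k-1})$. At $t=0$ they become $y^iz^{s_i}$ and $y^\nu$. Over $S=R[t]_{(\m,t)}$, define
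\[
\mathbf J=S\langle y_1,\dots,y_r,g_0,\dots,g_\nu\rangle,
\]
\[
\mathbf W^N=\sum_{l=0}^NS\,t^{N-l}y^lW_{J-l},\qquad
\mathbf F^N=\sum_{l=0}^NS\,t^{N-l}y^lF^{m-2}_{\beta-l}.
\]
The induction rests on the identity $J-i=J(m-1,s_i)$. It shows that $P(m-1,s_i)$, for the parameters $(y_1,\dots,y_r,y;z;G)$, reads
\begin{equation}\label{layer}
W_{J-i}=\langle y_1,\dots,y_r,y,z^{s_i}\rangle+\theta\wedge dy\wedge dz\wedge dG\wedge F^{m-2}_{\beta-i}.
\end{equation}

\begin{lem}\label{layers}
If $P(m-1,s_i)$ holds for all $i<\nu$, then $\mathbf W^N\subset T\mathbf F^N+\mathbf J$ for all $N\geq0$. In particular \eqref{star} holds for general $t$.
\end{lem}

\begin{proof}
We show by induction on $l$ that $t^{N-l}y^lW_{J-l}$ lies in $T\mathbf F^N+\mathbf J+\mathbf W^{N+1}$. If $l<\nu$, use \eqref{layer}. Only the terms $t^{N-l}y^lz^{s_l}w$ are left to consider. Modulo $g_l$, they are combinations of terms with a smaller exponent $l$. If $l\geq\nu$, the same reduction is made with $g_\nu$.

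Iterating, $\mathbf W^N\subset T\mathbf F^N+\mathbf J+\mathbf W^{N'}$ for all $N'$. Since $y^{\nu q}\in(g_\nu,t^q)$, we have $\mathbf W^{N'}\subset\mathbf J+t^q\mathbf W^0$ for $N'$ large. Krull's intersection theorem concludes.
\end{proof}

\subsection{Curves and surfaces.}

\begin{prop}\label{one}
$P(1,s)$ holds for all $s$.
\end{prop}

\begin{proof}
Put $b=(s-1-k)/2$ and $a=J-s=n-1-b$. By \eqref{res}, the quotient $W_J/\langle y_1,\dots,y_{n-1}\rangle$ is $H^0(\Gamma,K\otimes A^J)$. The section $z$ has no zero on $\Gamma$. After division by $z^s$, the claim is that of Proposition \ref{curve} for
\[
\psi=z^{k-s}\,\theta\wedge dz\wedge d(G/z^k).
\]
By \eqref{res}, $G/z^k$ is an arbitrary function on $\Gamma$. So its derivative, and hence $\psi$, has arbitrary jets at the closed points.
\end{proof}

\begin{prop}\label{two}
$P(2,s)$ holds for $s\geq2C+1$. If moreover $s<2k$, then for general parameters there is $\eta\in F^1_{(s-1)/2}$ such that
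\[
\theta\wedge dz\wedge dG\wedge\eta\in\langle y_1,\dots,y_{n-2},z^s\rangle
\]
and $\iota\eta$ has no zero on the curve $y_1=\dots=y_{n-2}=z=0$.
\end{prop}

\begin{proof}
The first claim follows from Lemmas \ref{power} and \ref{layers} and Proposition \ref{one}. By Lemma \ref{lin}(1) and the properness of $E$, it is enough to find $\eta$ for one choice of parameters satisfying $P(2,s)$.

We use the notation of the previous subsection, with $m=2$ and $i=\beta=(s-3)/2$. Then $0\leq i<\nu$ and $s_i=k+1$. By \eqref{res} in weight $n-1$,
\[
\theta\wedge dy\wedge dz\wedge dG\in\langle y_1,\dots,y_r,y,z^{k+1}\rangle .
\]
Hence $T(v_i(y,tz))\in\mathbf J+\mathbf W^{i+1}$. Lemma \ref{layers} provides $\delta\in\mathbf F^{i+1}$ such that $\eta'=v_i(y,tz)+\delta$ satisfies $T(\eta')\in\mathbf J$.

On the curve $y_1=\dots=y_r=z_t=0$ we have $y=tz$. So there
\[
\eta'=t^i\big(v_i(1,1)z^i+t\delta'\big),\qquad\text{for some }\delta'\in S\otimes F^0_i .
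\]
Fix a small $t\neq0$. By \eqref{pade}, $\eta'$ has no zero on this curve, and neither has $y$.

As in the proof of Lemma \ref{power}, $\eta'$ is the last component of an element of $\ker\Psi_0$. Extend this element to $\ker\Psi_\epsilon$, and call its last two components $\eta_\epsilon$ and $\eta'_\epsilon$. By \eqref{absorb}, the form $\eta=\epsilon\eta_\epsilon\pm t^{-1}\eta'_\epsilon\,dy$ satisfies the required relation for the parameters $(y_1,\dots,y_r,z_t,G_\epsilon)$. As $\epsilon\to0$, $\iota\eta$ tends to $\pm t^{-1}\eta'y$, which has no zero on the curve.
\end{proof}

\subsection{The last layers in dimension three.}
For $m=3$ and $s$ close to $k$, some of the $s_i$ are too small for Proposition \ref{two}. We use the relations provided by that proposition to reach these layers.

\begin{prop}\label{three}
$P(3,s)$ holds for all $s$.
\end{prop}

\begin{proof}
If all the $s_i$ are at least $2C+1$, Lemmas \ref{power} and \ref{layers} apply. Otherwise, let $i_1$ be the first index with $s_{i_1}<2C+1$. Consider the finite dimensional space
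\[
M=W_J\big/\big(\m W_J+\langle y_1,\dots,y_r,\ y^\nu,\ y^iz^{s_i}\ (i<\nu)\rangle\big).
\]
It is filtered by the images $M^i$ of $y^iW_{J-i}$. It is enough to prove that $T$ maps onto $M$. Indeed, Nakayama's lemma then gives $\mathbf W^0=T\mathbf F^0+\mathbf J$, hence \eqref{star}, and Lemma \ref{power} applies.

By \eqref{layer} and Proposition \ref{two},
\begin{equation}\label{good}
M^i=T(y^iF^1_{\beta-i})+M^{i+1}\qquad(i<i_1).
\end{equation}
For $i\geq i_1$, let $Z_i$ be the scheme $y_1=\dots=y_r=y=z^{s_i}=0$, which is finite over $R$. By \eqref{res}, $M^i/M^{i+1}$ is a quotient of
\[
L_i=H^0(Z_i,K\otimes A^{J-i})\otimes R/\m .
\]
The dimension of $L_i$ is the length of the closed fiber of $Z_i$. There are at most $C$ such indices, and $s_i<2C$ for each. So $\dim M^{i_1}\leq c$, with $c$ independent of $k$.

\emph{An element of the kernel.} As $k$ is large, Proposition \ref{two} applies to each of the $c+1$ layers $j$ with $i_1-c-1\leq j<i_1$. It gives $\eta_j\in F^1_{\beta-j}$ with $T(y^j\eta_j)\in M^{j+1}$, such that $\iota\eta_j$ has no zero on $y_1=\dots=y_r=y=z=0$. By \eqref{good}, we can add to $y^j\eta_j$ a multiple of $y^{j+1}$ so that its image lies in $M^{i_1}$. The $c+1$ images so obtained are linearly dependent. Hence, for one of these $j$, the kernel of $T:F^1_\beta\to M$ contains an element
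\[
\eta=y^j\eta_j+y^{j+1}\eta',\qquad\eta'\in F^1_{\beta-j-1}.
\]

\emph{Variation of $G$.} Since $G$ is general, $T_G$ has the maximal rank occurring in the family. Suppose that a nonzero functional $F$ on $M$ kills its image. Let $i$ be the largest index with $F(M^i)\neq0$. By \eqref{good}, $i\geq i_1$.

Put $\Theta=\theta\wedge dy\wedge dz$. Apply Lemma \ref{lin}(2) to the variation $y^{i-j}h$ of $G$, where $h\in I_{k-i+j}$. Since $\Theta\wedge dy=0$ and $F(M^{i+1})=0$, we get
\[
F\big(y^i\,\Theta\wedge dh\wedge\eta_j\big)=0\qquad\text{for all }h\in I_{k-i+j}.
\]
We show that the forms $\Theta\wedge dh\wedge\eta_j$ span $L_i$, which is a contradiction.

Let $p$ be a closed point of $Z_i$. Near the fiber of $\widehat Y$ over $p$, write $\Theta\wedge dh\wedge\eta_j=\xi(h)\,\omega$, where $\omega$ is a homogeneous volume form. The vector field $\xi$ kills $y_1,\dots,y_r,y$ and $z$. Over $p$ we have $\Theta\neq0$, $\iota\Theta=0$ and $\iota\eta_j\neq0$. So $\Theta\wedge\eta_j\neq0$ there, that is, $\xi$ does not vanish. The relation satisfied by $\eta_j$ gives $\xi(G)=0$ over $p$, whereas $G(p)\neq0$. So $\xi$ is not proportional to the Euler field.

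Thus $\xi$ has a nonzero component along the curve $(Z_i)_{\rm red}$. The equation $\xi(h)=g$ can therefore be solved formally on $Z_i$ at $p$, for every homogeneous $g$ of the right weight. Finally, $i-j\leq C+c+1$, so \eqref{res} shows that $h$ restricts to an arbitrary section on $Z_i$. Hence the forms span $L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
By Proposition \ref{three} and Lemmas \ref{power} and \ref{layers}, $P(m,s)$ holds for all $m\geq3$ and all $s$. Together with Proposition \ref{two}, this gives $P(n,k-1)$ for every $n\geq2$. Note that $J(n,k-1)=\sigma k$.

Put $f_\epsilon=z^k+\epsilon G$, and consider
\[
F^n_{\sigma k-k}\oplus F^{n-1}_{\sigma k-k-1}\to W_{\sigma k},\qquad(\eta,\eta')\mapsto df_\epsilon\wedge\eta+dz\wedge dG\wedge\eta'.
\]
This map is onto for $\epsilon=0$, by Lemma \ref{serre} and $P(n,k-1)$. So it is onto for small $\epsilon\neq0$. For such $\epsilon$ we have $dz\wedge dG=\epsilon^{-1}dz\wedge df_\epsilon$, so the theorem holds for $f_\epsilon$. By Lemma \ref{lin}(1), it holds for general $f$.
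\end{proof}

\section{Tjurina number and generic dimension of the moduli space.}

\subsection{The Koszul complex.}
Let $f\in I_k$ be general. The bundle $\PP$ has rank $n+1>\dim E$, so $df$ vanishes nowhere. The complex
\[
\CC^p=\Lambda^p\PP\otimes A^{(p-\sigma)k},\qquad0\leq p\leq n+1,
\]
with differential $df\wedge$, is therefore exact.

Over $Y\setminus E$, the bundle $\widehat Y$ is trivial. If $\zeta$ is the coordinate of the fiber, then $f$ becomes $f\zeta^k$, with differential $\zeta^k(df+kf\,d\zeta/\zeta)$. So the modules
\[
C^p=H^0(Y\setminus E,\CC^p)=\Omega_R^p\oplus\Omega_R^{p-1}
\]
form the Koszul complex of $(f,\partial_1f,\dots,\partial_nf)$. Since $W_{\sigma k}=H^0(Y,K\otimes A^{\sigma k})$ is the multiplier ideal $\mathcal J(I_k^\sigma)$, Theorem \ref{division} gives Theorem B(1).

We have $(\CC^p)^*\otimes K=\CC^{n+1-p}$. Formal duality \cite{HO} gives
\begin{equation}\label{dual}
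H^q_E(Y,\CC^p)\simeq H^{n-q}(Y,\CC^{n+1-p})^*\qquad(q<n).
\end{equation}
For $k$ large and $p>\sigma$, the sheaf $\CC^p$ has no higher cohomology. Hence
\[
H^1_E(\CC^p)=C^p/H^0(Y,\CC^p)\qquad(p>\sigma).
\]
For $p<\sigma$, \eqref{dual} shows that $H^q(Y,\CC^p)$ embeds in $H^q(Y\setminus E,\CC^p)$ for $q<n$. So it vanishes for $0<q<n-1$. Finally, \eqref{dual} and \eqref{atiyah} give
\begin{equation}\label{top}
h^{n-1}(Y,\CC^p)=(\lambda_{n-p}+\lambda_{n+1-p})\big((\sigma-p)k\big)\qquad(p<\sigma).
\end{equation}

\subsection{The value of $\tau$.}
Let $t_p$ be the dimension of the $p$-th cohomology of the complex $H^{n-1}(Y,\CC^\bullet)$. By Theorem \ref{division}, the Tjurina algebra is the cokernel of $H^1_E(\CC^n)\to H^1_E(\CC^{n+1})$. By \eqref{dual}, this means that $t_0=\tau(f)$.

The spectral sequence $E_1^{p,q}=H^q(Y,\CC^p)$ converges to zero. Its nonzero terms lie in the rows $q=0$ and $q=n-1$, and in the column $p=\sigma$ when $n$ is odd. Theorem \ref{division} says that $E_2^{n+1,0}=0$. So, for $p\geq1$, no nonzero differential goes from $E^{p,n-1}$ to the row $q=0$.

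If $n$ is even, it follows that $t_p=0$ for all $p\geq1$. If $n$ is odd, the terms $E^{\sigma,q}$ with $\sigma\leq q\leq n-2$ have no outgoing differential. Hence the maps
\[
d_{\sigma-p}:E^{p,n-1}\to E^{\sigma,\sigma-1+p},\qquad1\leq p\leq\sigma-2,
\]
are isomorphisms, and the other $t_p$ with $p\geq1$ vanish. Taking the Euler characteristic of $H^{n-1}(Y,\CC^\bullet)$, we obtain
\begin{equation}\label{euler}
\tau(f)=\sum_{p<\sigma}(-1)^ph^{n-1}(Y,\CC^p)+\sum_{q=\sigma}^{n-1}(-1)^{q-\sigma}h^q(Y,\Lambda^\sigma\PP).
\end{equation}
The second sum is omitted when $n$ is even.

It remains to identify this second sum. The Hodge cohomology of $\mathbb P^n$ injects into that of $\overline Y$. By the Leray spectral sequence, for $q\geq1$,
\[
H^q(Y,\Omega^p_Y)=H^q(\overline Y,\Omega^p)/H^q(\mathbb P^n,\Omega^p).
\]
The connecting maps of \eqref{atiyah} are the products with $c_1(A)$, which is the restriction of an ample class on $\overline Y$. By the hard Lefschetz theorem, the map $H^q(Y,\Omega^{\sigma-1}_Y)\to H^{q+1}(Y,\Omega^\sigma_Y)$ is onto for $q\geq\sigma-1$. Thus
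\[
h^q(Y,\Lambda^\sigma\PP)=h^{\sigma-1,q}-h^{\sigma,q+1}\qquad(q\geq\sigma).
\]
With \eqref{top} and \eqref{euler}, this proves the formula for $\tau(f)$ in Theorem A. Its minimality follows from the semicontinuity of $\tau$.

\subsection{The Saito module.}
Under the hypothesis of Theorem B(2), the previous subsection gives $t_1=0$. Dually, the sequence
\[
H^1_E(\CC^{n-1})\to H^1_E(\CC^n)\to H^1_E(\CC^{n+1})
\]
is exact. Its first term is a quotient of $C^{n-1}$. For $n=2$ it is zero, and for $n\geq4$ we have $n-1>\sigma$. For $n=3$ we need $H^1(Y,\Lambda^2\PP)=0$. This holds because $h^{2,1}=0$ and because $H^1(Y,\Omega_Y^1)\to H^2(Y,\Omega_Y^2)$ is a surjection between spaces of equal dimension.

So each element of $\ker(C^n\to C^{n+1})$ is the sum of an element of $df\wedge C^{n-1}$ and of an element of $F^n_{(n-1)k/2}$. The contraction $\iota$ identifies this kernel with the Saito module, and $df\wedge C^{n-1}$ with the trivial fields. This proves Theorem B(2).

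\subsection{The number of moduli.}
Let $\mathcal D=\PP^*$. The Tjurina ideal $\mathcal T$ is the image of the map $Q\mapsto df(Q)$ on $H^0(Y\setminus E,\mathcal D)$. The submodule $H^0(Y,\mathcal D)$ maps into $I_k$. We claim that no other $Q$ does.

The pole cycle $x$ of $Q$ belongs to a finite set independent of $k$. Suppose that $x\neq0$ and $df(Q)\in I_k$. On a component $E_\alpha$ of $x$, the leading part of $Q$ is then a nonzero section of $\mathcal D(x)|_{E_\alpha}$ killed by $df$. Such sections lie in finitely many finite dimensional spaces, independent of $k$. For $k\geq2N$, the ideal $I_k$ separates the $1$-jets at any $N$ points of $E$. So each nonzero section imposes at least $N$ conditions on $f$. Taking $N$ larger than the dimensions of these spaces proves the claim for general $f$.

Since $H^1(Y,\OO_Y)=0$, we get
\[
(\mathcal T+I_k)/I_k\simeq H^0(Y\setminus E,\mathcal D)/H^0(Y,\mathcal D)\simeq\operatorname{Der}(R)/H^0(Y,T_Y).
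\]
Now $\dim(\mathcal T+I_k)/\mathcal T=\tau(f)-\lambda_0(k)+\dim(\mathcal T+I_k)/I_k$. This completes the proof of Theorem A.

\section{Examples}

In this section $e$ and $k$ are as in Theorem A.

\begin{example}[\emph{Plane curves}]
Let $n=2$. Let $m_p$ be the multiplicities of $f$ at the points blown up by $\pi$, and put $u_p=jm_p/k$. Riemann--Roch gives $\lambda_2(j)=\sum\binom{u_p}2$ and $\lambda_1(j)=\sum(u_p^2+1)$. Hence
\[
\tau=\lambda_2(3k/2)-\lambda_2(k/2)-\lambda_1(k/2)=\sum_p\frac{3m_p^2-2m_p-4}{4}.
\]
For a single point of even multiplicity $m$ this is the value found in \cite{BGM}, and the number of moduli is $(m-2)^2/4$.
\end{example}

\begin{example}[\emph{Surfaces and Wahl's bound}]
Let $n=3$, and let $E$ have simple normal crossings and $\rho$ components. The strict transform $X$ of $f=0$ is a good resolution with $\rho$ exceptional curves. By adjunction, $p_g=\lambda_3(k)$. Theorem A reads
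\[
\tau=\lambda_3(2k)-\lambda_3(k)-\lambda_2(k)+h^{1,2}.
\]
Write $K$ for the relative canonical divisor and $L=jA$. Riemann--Roch gives
\begin{align*}
\lambda_3(j)&=-\tfrac16L^3-\tfrac14L^2K-\tfrac1{12}L(K^2+c_2),\\
\lambda_2(j)&=-\tfrac12L^3-\tfrac14L^2K-\tfrac14L(K^2-3c_2)+h^{1,2}-\rho .
\end{align*}
Since $K_X^2=(K+kA)^2\cdot kA$, we find $\tau=10p_g+K_X^2+\rho$.

Let $b_1$ be the first Betti number of $X\cap E$. Laufer's formula \cite{La} is $\mu=12p_g+K_X^2+\rho-b_1$. Therefore
\[
\mu-\tau=2p_g-b_1 .
\]
Wahl \cite[Corollary 2.9]{Wa} proves $\mu-\tau\leq2p_g-b_1$ for every isolated hypersurface singularity in $\C^3$. So equality holds for all the surfaces of Theorem A. For the blowing-up of the origin and multiplicity $m$, we recover Wahl's value $\tau=(2m-3)(m^2-1)/3$.
\end{example}

\begin{example}[\emph{Newton polyhedra}]
Let $Y$ be toric, so that $\varepsilon(Y)=0$. The Newton polyhedron $\Delta$ of $f$ is then a large dilate of a convenient polyhedron with smooth normal fan, and any such polyhedron arises in this way.

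For $u\in\mathbb N^n$, let $s(u)$ be the number of its nonzero coordinates. Let $d_p(u)$ be the dimension of the smallest face of $(\sigma-p)\Delta$ containing $u$, with $d_p(u)=-1$ if $u$ lies outside this polyhedron. The description of differential forms on toric varieties \cite{Da} turns Theorem A into
\[
\tau=\sum_{0\leq p<\sigma}(-1)^p\sum_{u\in\mathbb N^n}\left[\binom{s(u)+1}{n+1-p}-\binom{d_p(u)+1}{n+1-p}\right].
\]
\end{example}

\begin{thebibliography}{99}
\bibitem{AABM} M. Alberich-Carrami\~nana, P. Almir\'on, G. Blanco and A. Melle-Hern\'andez, \emph{The minimal Tjurina number of irreducible germs of plane curve singularities}, Indiana Univ. Math. J. 70 (2021).
\bibitem{Al} P. Almir\'on, \emph{On the quotient of Milnor and Tjurina numbers for two-dimensional isolated hypersurface singularities}, arXiv:1910.12843.
\bibitem{BGM} J. Brian\c con, M. Granger and Ph. Maisonobe, \emph{Le nombre de modules du germe de courbe plane $x^a+y^b=0$}, Math. Ann. 279 (1988).
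\bibitem{Da} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978).
\bibitem{G1} Y. Genzmer, \emph{Dimension of the moduli space of a germ of curve in $\C^2$}, Int. Math. Res. Not. (2022).
\bibitem{G2} Y. Genzmer, \emph{The Saito module and the moduli of a germ of curve in $(\C^2,0)$}, Ann. Inst. Fourier 74 (2024).
\bibitem{G3} Y. Genzmer, \emph{The Saito vector field of a germ of complex plane curve}, arXiv:2403.06587.
\bibitem{GH} Y. Genzmer and M. E. Hernandes, \emph{On the Saito basis and the Tjurina number for plane branches}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{HW} T. Harima and J. Watanabe, \emph{The strong Lefschetz property for Artinian algebras with non-standard grading}, J. Algebra 311 (2007).
\bibitem{HO} R. Hartshorne and A. Ogus, \emph{On the factoriality of local rings of small embedding codimension}, Comm. Algebra 1 (1974).
\bibitem{HYYZ} C. Hu, S. S.-T. Yau, L. Yu and H. Zuo, \emph{Sharp minima of higher Milnor and Tjurina numbers of isolated singularities}, arXiv:2611.12289.
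\bibitem{La} H. B. Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math. 30, Part 1 (1977).
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem{MZ} Ma and Zuo, paper on the quotient of the Milnor and Tjurina numbers, Theorem 5.3; cited here after \cite[\S1.3]{HYYZ}.
\bibitem{NN} J. Nagy and A. N\'emethi, \emph{The Abel map for surface singularities II. Generic analytic structure}, arXiv:1809.03744.
\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo 27 (1980).
\bibitem{St} R. P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980).
\bibitem{Wa} J. Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. 55 (1985), 269--288.
\bibitem{Za} O. Zariski, \emph{Le probl\`eme des modules pour les branches planes}, Hermann, 1986.
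\end{thebibliography}
\end{document}
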